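\documentclass[leqno,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{swc}{S-W condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\Min}{\mathfrak{m}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumsum}{\mathop{\sum\sum}}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Vanishing Determinants for Almost All Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

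\section{Introduction}

Two vectors of the integer lattice, written as Gaussian integers $z_1=u_1+iv_1$ and $z_2=u_2+iv_2$, span a parallelogram of signed area
\[
\Delta=\Delta(z_1,z_2)=u_1v_2-u_2v_1 .
\]
Call $z=u+iv$ primitive if $(u,v)=1$, and odd if $u+v$ is odd. For primitive vectors the condition $q\mid\Delta$ says that they point in the same direction modulo $q$. Thus, for coefficients $c(z)$ on the disc $0<|z|^2\le X$, the sums
\begin{equation}\label{Sq}
S_q=\sumsum_{q\mid\Delta(z_1,z_2)}c(z_1)\ov c(z_2),\qquad S(Q,X)=\sum_{q\le Q}S_q
\end{equation}
measure how unevenly $c$ is spread over these directions. They are relatives of the Barban--Davenport--Halberstam variance, and they come from the study of Gaussian primes, see \cite{FI1}, \cite{FI2}.

Friedlander and Iwaniec \cite{FI3} considered coefficients $|c(z)|\le1$ which live on odd primitive numbers and satisfy a condition of Siegel--Walfisz type. With $L=\log X$ and any $A>0$, they proved
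\begin{equation}\label{FI}
S(Q,X)\ll \bigl(QL^{28A+148}+XL^{-A}\bigr)X .
\end{equation}
Later Young \cite{Y} obtained a large sieve inequality for rationals which is optimal apart from a factor $X^\eps$. He deduced a bound for a similar variance in the range $Q\le X^{1-\eps}$. Because of that factor, his inequality does not improve \eqref{FI} when $Q$ is near $X$.

The pairs with $\Delta=0$ contribute to every $S_q$ the same amount
\begin{equation}\label{D}
D=\sumsum_{\Delta(z_1,z_2)=0}c(z_1)\ov c(z_2).
\end{equation}
For $c$ supported on primitive numbers this is $\frac12\sum|c(z)+c(-z)|^2$, typically of order $X$. One is led to three questions. Can the power of $L$ attached to $Q$ in \eqref{FI} be removed? Is $QD$ a main term for $S(Q,X)$? Is $D$ a main term for most of the individual sums $S_q$?

We answer all three. Under the hypotheses of \cite{FI3}, and indeed under much weaker ones, we show that
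\begin{equation}\label{intro1}
S(Q,X)\le 2QD+O(X^2L^{-A})
\end{equation}
for every $Q$, and that the constant $2$ is the best possible. If the Siegel--Walfisz condition holds for all angular frequencies, as it does for the M\"obius function, we prove the much stronger estimate
\begin{equation}\label{intro2}
\sum_{q\ge1}|S_q-D|\ll X^2L^{-A}.
\end{equation}
For the latter the coefficients need not be bounded, nor be restricted to odd or to primitive numbers. The exact statements are in Section 3.

\smallskip

In \cite{FI3} the large moduli are reached by switching to the complementary divisor. This requires $q$ to carry a smooth weight, so it does not cope with the absolute values in \eqref{intro2}. We study instead the equation $\Delta(z_1,z_2)=n$ for almost all $n$. By duality this amounts to estimating
\begin{equation}\label{tri}
\sumsum_{z_1,\ z_2}\alpha(z_1)\beta(z_2)\gamma(\Delta(z_1,z_2))
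\end{equation}
with three general sequences. Such forms were treated by Fouvry and Iwaniec \cite{FoI}, whose use of Cauchy's inequality we follow in Section 4. They were also treated by Merikoski \cite{M}, who extracts cancellation from a general $\gamma$ by Cauchy's inequality and the large sieve. In those works one of $z_1,z_2$ is shorter than the other, whereas here they have the same size. We deal with this in Section 5 by averaging the fourth moment of the singular values of \eqref{tri} over all shapes of the lattice. The average can be computed exactly, and in the resulting formula all the variables are separated.

The constant $2$ in \eqref{intro1} comes from the fact that $\zeta(1-it)/\zeta(1+it)$ has modulus one. The same mechanism is familiar from Eisenstein series and from the second moment of the Siegel transform; see for example \cite{KY}.

\section{A few observations about lattice points}

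Throughout, $X$ is large, $N=\sqrt X$, $L=\log X$, and ``the disc'' means $0<|z|\le N$. We write $\|\alpha\|$ for the $\ell^2$ or $L^2$ norm, and $\|\theta\|$ for the distance from a real number $\theta$ to $\Z$. A star restricts a sum to primitive $z$, or to reduced residues.

We use a classical fact from the geometry of numbers. If a symmetric convex body in $\R^k$ contains $k$ independent points of a lattice $\Lambda$, then it contains $O(\mathrm{vol}/\det\Lambda)$ points of $\Lambda$. In particular, if $\lambda$ is the length of the shortest non-zero vector of a plane lattice $\Lambda$, then
\begin{equation}\label{plane}
\#\{x\in\Lambda;\ |x|\le t\}\ll 1+t/\lambda+t^2/\det\Lambda .
\end{equation}

Let $\alpha,\beta$ be supported on the disc, with $\beta$ supported on primitive numbers. Put
\begin{equation}\label{rn}
r(n)=\sumsum_{\Delta(z,y)=n}\alpha(z)\beta(y),\qquad F(\theta)=\sum_n r(n)e(n\theta).
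\end{equation}
For a given primitive $y$ in the disc, the solutions of $\Delta(z,y)=n$ form a progression with step $y$. There are $O(N/|y|)$ of them in the disc, and none unless $|n|\le N|y|$. So the sum $r(n)$ has $O(X)$ terms. For $n=0$, each $y$ meets at most $2N$ values of $z$, and each $z$ meets two values of $y$. By Cauchy's inequality we get
\begin{equation}\label{trivial}
\sum_n|r(n)|^2\ll X\|\alpha\|^2\|\beta\|^2,\qquad |r(0)|\le 2X^{1/4}\|\alpha\|\|\beta\| .
\end{equation}

The projective line over $\Z/d\Z$ has $\psi(d)=d\prod_{p\mid d}(1+1/p)$ points, each made of $\varphi(d)$ residue classes. Let $\PP$ be the inverse limit of these lines, with its uniform probability measure. A primitive $z$ has an image $[z]\in\PP$, and $d\mid\Delta(z_1,z_2)$ exactly when $[z_1]\equiv[z_2]\pmod d$. Hence, for $c$ supported on primitive numbers,
\begin{equation}\label{pos}
S_q=\sum_{x\in\PP^1(\Z/q\Z)}\Bigl|\sum_{[z]\equiv x\ (q)}c(z)\Bigr|^2\ge0 .
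\end{equation}
Let $\mathcal E_d$ be the orthogonal projection of $L^2(\PP)$ onto the functions defined modulo $d$. Its kernel is $\psi(d)$ if $x_1\equiv x_2\pmod d$ and is zero otherwise. The Chinese remainder theorem gives $\mathcal E_d\mathcal E_{d'}=\mathcal E_{(d,d')}$. Therefore the operators
\begin{equation}\label{Pi}
\Pi_\ell=\sum_{d\mid\ell}\mu(\ell/d)\mathcal E_d
\end{equation}
are mutually orthogonal projections, and $\mathcal E_d=\sum_{\ell\mid d}\Pi_\ell$. We denote their kernels, which are real and symmetric, by $\Pi_\ell(x_1,x_2)$.

Finally, let $\square$ be a square contained in $|z|\le2N$, with sides of length $J$ parallel to the axes. Let $z_0=u_0+iv_0$ with $(u_0,v_0,m)=1$. By M\"obius inversion,
\begin{equation}\label{equi}
\sumst_{\substack{z\in\square\\ z\equiv z_0\ (m)}}1
=\sum_{\substack{g\le 2N\\(g,m)=1}}\mu(g)\Bigl(\frac{J^2}{g^2m^2}+O\Bigl(\frac Ng\Bigr)\Bigr)
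=\frac{J^2}{\zeta(2)\varphi(m)\psi(m)}+O(NL).
\end{equation}

\section{Statement of the theorems}

Let $c(z)$ be supported on the disc. In place of $|c(z)|\le1$ we ask only for its consequence
\begin{equation}\label{l2}
\|c\|^2\le 4X .
\end{equation}
It turns out to matter which angular frequencies are controlled, so we display them in the notation.

\begin{swc}
Let $\mathcal K\subset\Z$. We say that $c$ satisfies $\SW(\mathcal K)$ if
\begin{equation}\label{SW}
\sum_{z\equiv z_0\ (\ell)}c(z)(\ov z/|z|)^k|z|^{it}\ll_B \ell^2(k^2+1)(t^2+1)XL^{-B}
\end{equation}
for every $B>0$, uniformly in $k\in\mathcal K$, $\ell\ge1$, $z_0\in\Z[i]$ and $t\in\R$.
\end{swc}

The condition stated in \cite{FI3} is $\SW(\{0,2,4,\dots\})$. For real coefficients it is the same as $\SW(2\Z)$. The main example there, $c(z)=\mu(|z|^2)$ on odd $z$, has $D\asymp X$. It satisfies $\SW(\Z)$, by the Siegel--Walfisz theorem for the Hecke characters of $\mathbb Q(i)$.

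In Theorems 1 and 2, $A$ is any positive number. The implied constants depend only on $A$ and on the constants in the hypotheses.

\begin{thm}
Suppose $c$ satisfies \eqref{l2} and $\SW(\Z)$. Then
\begin{equation}\label{T1}
\sum_{q\ge1}|S_q-D|\ll X^2L^{-A}.
\end{equation}
\end{thm}

Thus $S_q=D+O(XL^{-A})$ for all but $O(XL^{-A})$ moduli. Moreover, the sum of $S_q$ over an arbitrary finite set $\mathcal Q$, the primes up to $Q$ for instance, equals $|\mathcal Q|D+O(X^2L^{-A})$.

For an upper bound we need no angular information at all. It is enough that
\begin{equation}\label{weak}
S(L^B,X)\ll_B X^2L^{-B}\quad\text{for every }B>0 .
\end{equation}
For $c$ supported on primitive numbers this follows, by \eqref{pos}, from the case $k=t=0$ of \eqref{SW}. It is plainly necessary for \eqref{FI}, and for \eqref{T2a} below.

\begin{thm}
Suppose $c$ is supported on primitive numbers and satisfies \eqref{l2} and \eqref{weak}. Then for all $Q\ge1$ we have
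\begin{equation}\label{T2a}
S(Q,X)\le 2QD+O(X^2L^{-A}),
\end{equation}
and in particular $S(Q,X)\ll(Q+XL^{-A})X$. If $c$ satisfies $\SW(2\Z)$, then
\begin{equation}\label{T2b}
S(Q,X)=QD+O(X^2L^{-A}).
\end{equation}
\end{thm}

For bounded coefficients on odd primitive numbers, \eqref{T2b} could also be reached from \eqref{FI} by the switching of divisors used in \cite{FI3}. The estimates \eqref{T1} and \eqref{T2a} lie deeper. Our next result shows that the distinction between the three hypotheses is a real one.

\begin{thm}
For all large $X$ there are coefficients $|c(z)|\le1$, supported on odd primitive $z$ with $1<|z|^2\le X$, of each of the following kinds.

{\rm(i)} Given $\eps>0$, they satisfy $\SW(\{0,2,4,\dots\})$, $D\asymp_\eps X$, and $S(Q,X)\ge(2-\eps)QD$ for some $Q\asymp_\eps X$.

{\rm(ii)} They satisfy $\SW(2\Z)$ and $\sum_q|S_q-D|\gg X^2$.
\end{thm}

Theorems 1 and 2 rest on an estimate in which no distribution property is assumed. For $R\ge1$ let $\Maj(R)$ be the set of $\theta\in\R/\Z$ such that
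\[
\|q\theta\|\le R/X\quad\text{for some }1\le q\le R .
\]
It has measure at most $2R^2/X$. Let $\Min(R)$ be its complement, which by Dirichlet's theorem is empty for $R\ge N$. With $F$ as in \eqref{rn}, put
\[
I(R)=\int_{\Min(R)}|F(\theta)|^2\,d\theta .
\]

\begin{thm}
Let $\alpha,\beta$ be any complex sequences on the disc, with $\beta$ supported on primitive numbers. For $R\ge1$ and $\eps>0$ we have
\begin{equation}\label{T4}
I(R)\ll_\eps\bigl(XR^{-1}+X^{5/6+\eps}\bigr)\|\alpha\|^2\|\beta\|^2 .
\end{equation}
\end{thm}

The term $XR^{-1}$ is sharp. Indeed, let $R\le N/2$ and let $\alpha=\beta$ be the characteristic function of the primitive $z$ with $|z|^2\le X/100R$. The interval $R/X<\theta<2R/X$ lies in $\Min(R)$, and on it $|F(\theta)|\gg(X/R)^2$. This gives $I(R)\gg XR^{-1}\|\alpha\|^2\|\beta\|^2$. We expect that $5/6$ can be replaced by $1/2$, but we have not proved this. The value of the exponent has no effect on Theorems 1--3.

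\section{First estimation of $I(R)$}

In this section and the next we assume $\|\alpha\|=\|\beta\|=1$ and $1\le R\le N$. Fix a smooth function $0\le\phi\le1$ which is supported on $[-2,2]$ and equals $1$ on $[-1,1]$. By Poisson's formula,
\begin{equation}\label{kernel}
\sum_n\phi(n/Y)e(n\theta)\ll Y(1+Y\|\theta\|)^{-2}\qquad(Y\ge1).
\end{equation}

For $\xi\in\R^2/\Z^2$ put $\hat\alpha(\xi)=\sum_z\alpha(z)e(\Delta(z,\xi))$, so that $F(\theta)=\sum_y\beta(y)\hat\alpha(\theta y)$. Let $\mathfrak n=\Maj(2R)\setminus\Maj(R)$. Cauchy's inequality gives
\[
I(R)-I(2R)\le\int_{\mathfrak n}\ \sumst_{|y|\le N}|\hat\alpha(\theta y)|^2\,d\theta=\int|\hat\alpha|^2\,d\nu ,
\]
where $\nu$ is the measure on $\R^2/\Z^2$ induced by the map $(\theta,y)\mapsto\theta y$. We have $\hat\alpha=\hat\alpha*\Omega$, where $\Omega$ is the product of two kernels \eqref{kernel} with $Y=N$. Hence $|\hat\alpha|^2\ll|\hat\alpha|^2*|\Omega|$, and so
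\begin{equation}\label{LS}
I(R)-I(2R)\ll X\sup_\xi\nu(\xi+\mathcal B),\qquad \mathcal B=[-1/N,1/N]^2 .
\end{equation}
Fix $\xi\in[0,1]^2$. We must measure the set of pairs $(\theta,y)$ with $\theta y\in\xi+\mathcal B+\Z^2$.

First we fix $\theta\in\mathfrak n$ and count the $y$. The lattice of points $(m,X(m\theta-k))$ with $m,k\in\Z$ has determinant $X$. Since $\theta\notin\Maj(R)$, it has no non-zero vector in $[-R,R]^2$. By \eqref{plane} there are $O(N/R)$ integers $|m|\le2N$ with $\|m\theta\|\le2/N$. Two admissible values of a coordinate of $y$ differ by such an $m$. So there are $O(X/R^2)$ admissible $y$.

Next we measure the set of $\theta$ for which some $y$ is admissible. Write $\theta=a/q+\eta$ with $(a,q)=1$, $q\le2R$ and $|\eta|\le2R/qX$. Suppose $\theta y-k\in\xi+\mathcal B$ with $k\in\Z^2$, and put $b=ay-qk$. Since $y$ is primitive, $(q,b_1,b_2)$ is a primitive point of $\Z^3$. It lies in the convex body
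\[
|x_0|\le2R,\qquad |x_1-x_0\xi_1|\le4R/N,\qquad |x_2-x_0\xi_2|\le4R/N .
\]
This body is contained in a cylinder of length $O(R)$ and radius $O(R/N)$. Its volume is $O(R^3/N^2)$, and its plane sections have area $O(R^2/N)$. Every sublattice of $\Z^3$ has determinant at least $1$. Therefore the body contains $O(1)$, $O(R^2/N)$ or $O(R^3/N^2)$ primitive points, according as these span a space of dimension one, two or three. In all cases only $O(1+R^2/N)$ denominators $q$ can occur. Each of them accounts for a set of $\theta$ of measure at most $4R/X$. Hence
\[
\nu(\xi+\mathcal B)\ll\Bigl(1+\frac{R^2}N\Bigr)\frac RX\cdot\frac X{R^2}=\frac1R+\frac RN .
\]
Inserting this in \eqref{LS} we obtain:

\begin{lem}\label{first}
For $1\le R\le N$ we have $I(R)-I(2R)\ll XR^{-1}+R\sqrt X$, with an absolute implied constant.
\end{lem}

When $R$ is near $\sqrt X$ this saves nothing over \eqref{trivial}, and it is there that most $\theta$ lie.

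\section{Second estimation of $I(R)$}

Suppose $I=I(R)>0$ and put
\begin{equation}\label{gamma}
\gamma(n)=I^{-1/2}\int_{\Min(R)}\ov{F}(\vartheta)e(n\vartheta)\,d\vartheta .
\end{equation}
Then $\|\gamma\|=1$ and $\sum_n\gamma(n)r(n)=I^{1/2}$. Let $\gamma'(n)=\gamma(n)$ for $n\ne0$ and $\gamma'(0)=0$. By \eqref{trivial},
\begin{equation}\label{IT}
I^{1/2}\le2X^{1/4}+|T|,\qquad T=\sumsum_{z,\ y}\alpha(z)\beta(y)\gamma'(\Delta(z,y)).
\end{equation}

Put $\rho(z)=\exp(-\pi|z|^2/X)$. For $g\in SL_2(\R)$ let $T_g$ be the Hilbert--Schmidt operator on $\ell^2(\Z^2)$ with entries $\rho(gz)^{1/2}\gamma'(\Delta(z,y))\rho(gy)^{1/2}$. The function $\Phi(g)=\operatorname{tr}\bigl((T_gT_g^*)^2\bigr)$ is right invariant under $\Gamma=SL_2(\Z)$, and $\Phi(g)\ge\|T_g\|^4\ge0$. For $g$ in a fixed compact neighborhood of the identity we have $\rho(gz)\gg1$ on the disc, so $T\ll\|T_g\|$. By positivity,
\begin{equation}\label{TS}
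|T|^4\ll\Sigma=\int_{SL_2(\R)/\Gamma}\Phi(g)\,dg .
\end{equation}

We compute $\Sigma$ by unfolding. Let $Z$ run over the integral $2\times4$ matrices, with columns $z_1,\dots,z_4$ and minors $p_{ij}=\Delta(z_i,z_j)$. Then
\[
\Phi(g)=\sum_Z\gamma'(p_{13})\gamma'(p_{24})\ov{\gamma'}(p_{14})\ov{\gamma'}(p_{23})\exp\bigl(-\pi\operatorname{tr}(gZZ^tg^t)/X\bigr).
\]
Since $\gamma'(0)=0$, only matrices of rank two occur. On these $\Gamma$ acts freely, and the orbits correspond to the oriented sublattices of rank two in $\Z^4$. The vector $\mathbf p=(p_{ij})_{i<j}\in\Z^6$ satisfies Pl\"ucker's relation
\begin{equation}\label{plucker}
p_{13}p_{24}-p_{14}p_{23}=p_{12}p_{34}.
\end{equation}
Conversely, a non-zero integral solution $\mathbf p$ determines an oriented rational plane. The orbits belonging to $\mathbf p$ are the sublattices of index $\gcd(\mathbf p)$ in the lattice of all integer points of that plane. Their number is $\sum_{d\mid\mathbf p}d$.

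By the Cauchy--Binet formula $\det ZZ^t=|\mathbf p|^2$, where $|\mathbf p|$ is the Euclidean length. Thus $ZZ^t=|\mathbf p|g_0g_0^t$ with $g_0\in SL_2(\R)$. We change $g$ into $gg_0^{-1}$ and use polar coordinates on the hyperbolic plane. With a suitable normalization of $dg$ this gives
\[
\int_{SL_2(\R)}e^{-\pi\operatorname{tr}(gZZ^tg^t)/X}dg=\pi\int_0^\infty e^{-2\pi|\mathbf p|(\cosh t)/X}\sinh t\,dt=\frac X{2|\mathbf p|}e^{-2\pi|\mathbf p|/X}.
\]
In particular the unfolded sum converges absolutely. We take the sum over $d$ outside, replace $\mathbf p$ by $d\mathbf p$, and separate the six coordinates by the formula
\[
\frac1{2|\mathbf p|}e^{-2\pi d|\mathbf p|/X}=\int_0^\infty e^{-\pi|\mathbf p|^2/Y^2}e^{-\pi(dY/X)^2}\frac{dY}{Y^2}.
\]
Detecting \eqref{plucker} by an integral over the circle, we arrive at the identity
\begin{equation}\label{identity}
\Sigma=X\sum_{d\ge1}\int_0^\infty e^{-\pi(dY/X)^2}\Bigl(\int_0^1|G(\theta)|^2\Theta(\theta)\,d\theta\Bigr)\frac{dY}{Y^2},
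\end{equation}
where
\begin{align*}
G(\theta)&=\sumsum_{m,\ n}h(m)h(n)e(mn\theta),\qquad h(m)=\gamma'(dm)e^{-\pi m^2/Y^2},\\
\Theta(\theta)&=\sumsum_{m,\ n}e^{-\pi(m^2+n^2)/Y^2}e(-mn\theta)=Y\sumsum_{m,\ k}e^{-\pi m^2/Y^2-\pi Y^2(m\theta-k)^2}.
\end{align*}

Let $\lambda(\theta)$ be the length of the shortest non-zero vector in the unimodular lattice of points $(m/Y,\,Y(m\theta-k))$. From the two expressions for $\Theta$ and from \eqref{plane} we see that
\begin{equation}\label{Theta}
0\le\Theta(\theta)\ll Y\bigl(1+\lambda(\theta)^{-1}\bigr),\qquad\int_0^1\Theta(\theta)\,d\theta\le1+2Y .
\end{equation}
Cauchy's inequality gives $|G(\theta)|\le(\sum|h(m)|)^2\le Ye^{-\pi/Y^2}$. Put $E=X^\eps$ with $\eps$ small. By these bounds, the part of \eqref{identity} with $Y<1/E$ or $dY>EX$ is $O(1)$. From now on
\[
Y\ge1/E,\qquad dY\le EX .
\]
We split the circle by comparing $\lambda(\theta)$ with $\lambda_0=R/2EX$.

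Where $\lambda(\theta)\ge\lambda_0$ we have $\Theta(\theta)\ll YEX/R$. Since $h(0)=0$, Parseval's formula and the inequality $\tau(mn)\le\tau(m)\tau(n)$ give
\[
\int_0^1|G(\theta)|^2d\theta\le2\sigma_d^2,\qquad \sigma_d=\sum_{m\ne0}\tau(|m|)|\gamma(dm)|^2e^{-2\pi(dm/EX)^2}.
\]
Here $\sum_d\sigma_d\ll E$, by the divisor bound and $\|\gamma\|=1$. So these $\theta$ contribute $O(E^3X^2L/R)$ to \eqref{identity}.

Now let $\lambda(\theta)<\lambda_0$. The short vector has $m\ne0$, because $\lambda_0<Y$. Thus there is an integer $q$ with
\[
1\le q<\lambda_0Y,\qquad\|q\theta\|<\lambda_0/Y .
\]
It follows that $Y>1$ and $qd\le R$. Let $|m|\le EY$. We claim that $\|d\vartheta+m\theta\|>E/Y$ for every $\vartheta\in\Min(R)$. Otherwise we would have
\[
\|qd\vartheta\|\le qE/Y+|m|\,\|q\theta\|\le2E\lambda_0=R/X,
\]
which puts $\vartheta$ in $\Maj(R)$. By \eqref{gamma}, Poisson's formula and the claim,
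\[
\gamma(0)+\sum_nh(n)e(mn\theta)=I^{-1/2}\int_{\Min(R)}\ov F(\vartheta)\,Y\sum_ke^{-\pi Y^2(d\vartheta+m\theta-k)^2}d\vartheta\ll X^{-3}.
\]
The terms of $G(\theta)$ with $|m|>EY$ are negligible. We apply the last estimate to each remaining $m$, and then once more with $m=0$, getting
\[
G(\theta)=-\gamma(0)\sum_mh(m)+O(X^{-1})=\gamma(0)^2+O(X^{-1})\ll1 .
\]
Since $d\le R$, it follows from \eqref{Theta} that these $\theta$ contribute $O(XRL)$ to \eqref{identity}. This is $O(X^2L/R)$.

Altogether $\Sigma\ll X^{2+4\eps}R^{-1}$. Returning to \eqref{TS} and \eqref{IT}, and renaming $\eps$, we have proved:

\begin{lem}\label{second}
For $1\le R\le N$ and $\eps>0$ we have $I(R)\ll_\eps X^{1+\eps}R^{-1/2}$.
\end{lem}

This gives Theorem 4 for $R\ge X^{1/3}$. For smaller $R$ we apply Lemma \ref{first} to those of $R,2R,4R,\dots$ which are below $X^{1/3}$. The resulting bounds add up to $O(X/R+X^{5/6})$. What remains is at most $I(X^{1/3})\ll X^{5/6+\eps}$. Theorem 4 is proved.

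\section{The major arcs and the proof of Theorem 1}

We first put the S-W condition in a more flexible form. Let $f$ be smooth on $\CC$, with all partial derivatives of order at most $8$ bounded by $M$ on $|z|\le2$. Let $\eta(x)$ be a smooth function with bounded derivatives, equal to $1$ on $[-B\log L,0]$ and supported on $[-B\log L-1,\log2]$. By \eqref{l2} and Cauchy's inequality, inserting the factor $\eta(\log(|z|/N))$ changes a sum of $c(z)f(z/N)$ by $O(MXL^{-B})$. Fourier inversion and partial integration give
\[
f(e^{x+i\vartheta})\eta(x)=\sum_k\int a_k(t)e^{itx-ik\vartheta}dt,\qquad a_k(t)\ll ML(k^2+1)^{-2}(t^2+1)^{-2}.
\]
If $f$ is even then only even $k$ occur. Applying \eqref{SW} we get:

\begin{lem}\label{smooth}
If $c$ satisfies \eqref{l2} and $\SW(\Z)$, then for every $B>0$
\[
\sum_{z\equiv z_0\ (\ell)}c(z)f(z/N)\ll\ell^2MXL^{-B}.
\]
For even $f$ it is enough to assume $\SW(2\Z)$ in place of $\SW(\Z)$.
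\end{lem}

Now let $c$ be as in Theorem 1. Take $\alpha=c$ in \eqref{rn}, and take $R=L^A$. A point of $\Maj(R)$ has the form $\theta=a/q+\delta$ with $q\le R$ and $|\delta|\le R/X$. For each $y$ we split $z$ into classes modulo $q$ and apply Lemma \ref{smooth} to $f(z)=e(\delta N\Delta(z,y))$, for which $M\ll R^8$. This yields $F(\theta)\ll R^{12}X^{3/2}L^{-B}\|\beta\|$. So the integral of $|F|^2$ over $\Maj(R)$ is $O(R^{26}X^2L^{-2B}\|\beta\|^2)$. We choose $B=14A$ and use Theorem 4 on $\Min(R)$. By Parseval's formula the outcome is:

\begin{lem}\label{almostall}
Let $c$ satisfy \eqref{l2} and $\SW(\Z)$, and let $\beta$ be any sequence on the primitive numbers of the disc. Then for every $A>0$
\[
\sum_n\Bigl|\sumsum_{\Delta(z,y)=n}c(z)\beta(y)\Bigr|^2\ll X^2L^{-A}\|\beta\|^2 .
\]
\end{lem}

To deduce Theorem 1 we write $z_2=gy$ in \eqref{Sq}, with $g\ge1$ and $y$ primitive. Let $r_g(n)$ be the sum \eqref{rn} with $\alpha=c$ and $\beta(y)=\ov c(gy)$. Then
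\begin{equation}\label{split}
\sum_q|S_q-D|\le\sum_g\tau(g)\sum_{0<|n|\le X}\tau(|n|)|r_g(n)| .
\end{equation}
Put $K=L^{4A+6}$. By Cauchy's inequality and Lemma \ref{almostall}, the terms with $g\le K$ contribute $O(K^2X^2L^{-B})$ for any $B$, which is acceptable.

For a primitive $y$ in the disc, the count preceding \eqref{trivial} shows that the sum of $\tau(|\Delta(z,y)|)^2$ over the $z$ in the disc with $\Delta(z,y)\ne0$ is $O(XL^3)$. There are $O(X/g^2)$ values of $y$ for each $g$. Hence, by Cauchy's inequality, the terms of \eqref{split} with $g>K$ contribute
\[
\ll\|c\|^2\Bigl(X^2L^3\sum_{g>K}\tau(g)^2g^{-2}\Bigr)^{1/2}\ll X^2L^{3/2}K^{-1/4}=X^2L^{-A}.
\]
This proves Theorem 1.

\section{Reduction to the largest moduli}

In this section and the next, $c$ is as in Theorem 2. Replacing $c(z)$ by $\frac12(c(z)+c(-z))$ changes neither $S_q$ nor $D$, and it preserves the hypotheses. So we assume that $c$ is even, whence $D=2\|c\|^2\ll X$. Put
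\[
H=L^{4A+16},\qquad R=H^{1/2},\qquad Q_0=X/H,
\]
and let $r(n)$ and $F(\theta)$ be formed with $\alpha=c$, $\beta=\ov c$.

We have $S(Q_0,X)=\sum_nt(n)r(n)$, where
\[
t(n)=\sum_{q\le Q_0,\ q\mid n}1=\sum_{s\le Q_0}\lambda_s\sumst_{a\ (s)}e\Bigl(\frac{an}s\Bigr),\qquad
\lambda_s=\sum_{q\le Q_0,\ s\mid q}\frac1q\ll\frac Ls .
\]
Write $t=t_1+t_2$ according as $s\le R$ or $s>R$. The sum over $a$ equals $\sum_{d\mid(s,n)}d\mu(s/d)$. Hence $t_1(n)\ll L^2\tau(|n|)$ for $n\ne0$, and by \eqref{pos} and \eqref{weak}
\[
\sum_nt_1(n)r(n)=\sum_{s\le R}\lambda_s\sum_{d\mid s}d\mu(s/d)S_d\ll L^2S(R,X)\ll X^2L^{-A}.
\]
Since $0\le t_2(0)\le Q_0$, the term $t_2(0)r(0)$ is $O(X^2/H)$. The rest of $S(Q_0,X)$ is
\[
\int_0^1U(\theta)F(\theta)\,d\theta,\qquad U(\theta)=\sum_{n\ne0}t_2(n)\phi(n/X)e(-n\theta).
\]
We have $\int|U|^2\ll XL^7$. So, by Theorem 4, the set $\Min(R)$ contributes $O(X^2L^4R^{-1/2})=O(X^2L^{-A})$.

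Let $\theta\in\Maj(R)$, say $\|q\theta\|\le R/X$ with $q\le R$. For a reduced fraction $a/s$ with $R<s\le Q_0$ we have $\|qa/s\|\ge1/s\ge2R/X$, and therefore $\|a/s-\theta\|\ge1/2sR$. For given $s$ these fractions are $1/s$-spaced. Restoring the term $n=0$ and using \eqref{kernel}, we find that
\[
U(\theta)\ll Q_0+\sum_{s\le Q_0}\frac Ls\cdot\frac{(sR)^2}X\ll\frac{XL}{R^2}.
\]
By Cauchy's inequality and \eqref{trivial}, the integral of $|F|$ over $\Maj(R)$ is $O(RX)$. Thus $\Maj(R)$ contributes $O(X^2L/R)$, and we have shown:

\begin{lem}\label{small}
With $Q_0=XL^{-4A-16}$ we have $S(Q_0,X)\ll X^2L^{-A}$.
\end{lem}

This settles Theorem 2 for $Q\le Q_0$. Since $S_q=D$ for $q>X$, we may now assume $Q_0\le Q\le X$. Let $0\le w\le1$ be smooth, equal to $1$ on $[Q_0,Q]$ and supported on $[Q_0/2,Q+Q_0]$, with $w^{(j)}\ll Q_0^{-j}$. As in Section 5 of \cite{FI3}, we pass from $q$ to the complementary divisor $d=|\Delta|/q$. This gives
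\begin{equation}\label{switch}
\sum_qw(q)S_q=D\sum_qw(q)+V,\qquad V=\sumsum_{z_1,\ z_2}c(z_1)\ov c(z_2)\sum_{d\mid\Delta}w(|\Delta|/d).
\end{equation}
The pairs with $\Delta=0$ add nothing to $V$, and only $d\le2H$ occur. By \eqref{pos} and Lemma \ref{small},
\begin{equation}\label{sandwich}
S(Q,X)-O(X^2L^{-A})\le QD+V\le S(Q+Q_0,X)+O(X^2L^{-A}).
\end{equation}

Suppose that $\SW(2\Z)$ holds. For fixed $z_2$ and $d$ we split $z_1$ into classes modulo $d$. Then we apply Lemma \ref{smooth} to the even function $w(N|\Delta(z,z_2)|/d)$, for which $M\ll H^8$. We get $V\ll H^{13}X^2L^{-B}$ for any $B$. The first inequality in \eqref{sandwich} now gives the upper bound in \eqref{T2b}. The second, with $Q-Q_0$ in place of $Q$, gives the lower bound when $Q\ge2Q_0$. For smaller $Q$ the lower bound follows from \eqref{pos}. This proves \eqref{T2b}.

\section{The functional equation and the constant two}

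Under \eqref{weak} alone the sum $V$ need not be small. By \eqref{Pi} we can write it as
\begin{equation}\label{Vell}
V=\sum_{\ell\le2H}\sumsum_{z_1,\ z_2}c(z_1)\ov c(z_2)\Pi_\ell([z_1],[z_2])w_\ell(\Delta),\qquad
w_\ell(y)=\sum_{d\equiv0\ (\ell)}\frac{w(|y|/d)}{\psi(d)}.
\end{equation}
We begin by diagonalizing the kernel $w_\ell(\Delta)$ on the continuous plane. For this purpose $w$ can be any smooth non-negative function of compact support in $(0,\infty)$. A tilde denotes the Mellin transform, so that $\tilde w(1)=\int w$, and a hat denotes the Fourier transform.

Comparing Euler products, we have
\[
\sum_{d\equiv0\ (\ell)}\frac d{\psi(d)}d^{-s}=\zeta(s)Z_\ell(s),\qquad
Z_\ell(s)=\ell^{-s}\prod_{p\mid\ell}\frac p{p+1}\prod_{p\nmid\ell}\Bigl(1-\frac{p^{-s}}{p+1}\Bigr)=\sum_{j\ge1}b_jj^{-s},
\]
say. The last series converges absolutely for $\operatorname{Re}s>0$, and $0<Z_\ell(1)\le1$. Moreover $Z_\ell(s)=P_\ell(s)/\zeta(1+s)$, where
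\[
P_\ell(s)=\ell^{-s}\prod_{p\mid\ell}\frac p{(p+1)(1-p^{-1-s})}\prod_{p\nmid\ell}\Bigl(1+\frac1{(p+1)(p^{1+s}-1)}\Bigr).
\]
This product is holomorphic and bounded for $\operatorname{Re}s\ge-\frac12$. On the imaginary axis every local factor has its largest modulus at $s=0$, where it equals $(1-p^{-2})^{-1}$. Hence
\begin{equation}\label{Pbound}
|P_\ell(it)|\le P_\ell(0)=\zeta(2).
\end{equation}

Put
\[
k(y)=\sum_{m\ge1}\frac1mw\Bigl(\frac{|y|}m\Bigr)-\tilde w(0),\qquad\kappa_\ell=Z_\ell(1)\tilde w(0).
\]
Then
\begin{equation}\label{wk}
w_\ell(y)-\kappa_\ell=\sum_j\frac{b_j}jk\Bigl(\frac yj\Bigr).
\end{equation}
The function $k$ is even and is constant near $0$. Poisson's formula in $m$ shows that it is a Schwartz function. The Mellin transform of $k+\tilde w(0)$ in $\operatorname{Re}s<0$ and that of $k$ in $\operatorname{Re}s>0$ continue one another, as one sees by splitting the integrals at $y=1$. Thus $\tilde k(s)=\zeta(1-s)\tilde w(s)$. The functional equation of the zeta function, in the form $\zeta(s)\tilde{\hat k}(s)=\zeta(1-s)\tilde k(1-s)$, now gives
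\[
\tilde{\hat k}(s)=\zeta(1-s)\tilde w(1-s),\qquad0<\operatorname{Re}s<1 .
\]
We apply Mellin inversion on $\operatorname{Re}s=\frac12$ and sum over $j$. Then we move to $\operatorname{Re}s=0$, as the classical bound for $1/\zeta(1+s)$ permits. For $\xi>0$ we get
\begin{equation}\label{Kell}
K_\ell(\xi):=2\sum_jb_j\hat k(j\xi)=\frac1{2\pi}\int m_\ell(t)\xi^{-it}dt,\qquad
m_\ell(t)=2\frac{\zeta(1-it)}{\zeta(1+it)}P_\ell(it)\tilde w(1-it).
\end{equation}
Here $m_\ell$ is a Schwartz function, so $K_\ell$ is integrable with respect to $d\xi/\xi$.

On $L^2(\CC)$ consider the unitary operators
\[
\FF f(z)=\int f(z_1)e(\Delta(z_1,z))\,dz_1,\qquad U_\xi f(z)=\xi f(\xi z)\quad(\xi>0),
\]
where $dz_1$ is the area measure. They commute with rotations, and they satisfy $\FF^2=1$ and $\FF U_\xi=U_{1/\xi}\FF$. By Plancherel's theorem we can write
\[
f(z)=\int f^\sharp(t,\arg z)|z|^{-1+it}dt,\qquad\|f\|^2=2\pi\|f^\sharp\|^2,
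\]
and then $U_\xi$ multiplies $f^\sharp$ by $\xi^{it}$. By \eqref{Kell}, the operator $\MM_\ell=\int_0^\infty K_\ell(\xi)U_\xi\,d\xi/\xi$ multiplies $f^\sharp$ by $m_\ell(t)$.

Let $f$ be even, bounded and of compact support. Then
\[
\iint f(z_1)\ov f(z_2)e(\xi\Delta)\,dz_1dz_2=|\xi|^{-1}\langle U_{|\xi|}\FF f,f\rangle ,
\]
and this is bounded in $\xi$. We insert $j^{-1}k(y/j)=\int\hat k(j\xi)e(\xi y)\,d\xi$ in \eqref{wk}. The sum and the integrals may be interchanged, because $\sum|b_j|/j<\infty$. Recalling \eqref{Pbound}, we obtain:

\begin{lem}\label{spectral}
We have $0\le\kappa_\ell\le\tilde w(0)$ and, for every even bounded $f$ of compact support,
\[
\iint f(z_1)\ov f(z_2)\bigl(w_\ell(\Delta(z_1,z_2))-\kappa_\ell\bigr)\,dz_1dz_2=\langle\MM_\ell\FF f,f\rangle .
\]
The multiplier of $\MM_\ell$ is continuous and satisfies $|m_\ell(t)|\le-m_\ell(0)=2\zeta(2)\int w$.
\end{lem}

We return to \eqref{Vell}, with the weight $w$ of Section 7. Subtracting $\kappa_\ell$ from $w_\ell$ changes $V$ by
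\[
\sum_{\ell\le2H}\kappa_\ell\sum_{d\mid\ell}\mu(\ell/d)\psi(d)S_d\ll LH^3S(2H,X)\ll X^2L^{-A},
\]
by \eqref{weak}. Let $J\asymp X^{1/3}$ be an odd integer, and tile the plane by squares $\square$ of side $J$ centered at the points of $J\Z[i]$. No lattice point lies on an edge. When $z_1,z_2$ move within their squares, $\Delta$ changes by $O(JN)$. Also $w_\ell'\ll1/Q_0$, and $H$ is a power of $L$. So we may replace $w_\ell(\Delta(z_1,z_2))$ by its mean value over the two squares, at a total cost of $O(X^{2-1/7})$. For $z\in\square$ and $x\in\PP$ put
\[
f_\ell(z,x)=J^{-2}\sum_{y\in\square}c(y)\Pi_\ell(x,[y]).
\]
This is an even function of $z$. Since $\Pi_\ell$ is a projection, we have shown that
\[
V=\sum_{\ell\le2H}\int_\PP\iint f_\ell(z_1,x)\ov f_\ell(z_2,x)\bigl(w_\ell(\Delta)-\kappa_\ell\bigr)\,dz_1dz_2\,dx+O(X^2L^{-A}).
\]
Let $f_\square\in L^2(\PP)$ be the value of $\sum_{\ell\le2H}f_\ell(z,\cdot)$ for $z\in\square$. Lemma \ref{spectral} and the orthogonality of the $\Pi_\ell$ give
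\begin{equation}\label{Vbound}
|V|\le2\zeta(2)\Bigl(\int w\Bigr)\sum_\square J^2\|f_\square\|^2+O(X^2L^{-A}).
\end{equation}

It remains to bound $\|f_\square\|$ for the squares which meet the disc. The component $\Pi_\ell f_\square$ is defined modulo $\ell$, so it is bounded by $\psi(\ell)^{1/2}\|f_\square\|$. The product of two components is defined modulo an integer $m\le4H^2$. Therefore \eqref{equi} yields
\[
\sumst_{y\in\square}|f_\square([y])|^2=\bigl(1+O(X^{-1/7})\bigr)\frac{J^2}{\zeta(2)}\|f_\square\|^2 .
\]
On the other hand, $J^2\|f_\square\|^2=\sum_{y\in\square}c(y)\ov f_\square([y])$ by the definition of $f_\square$. Cauchy's inequality then gives
\[
\zeta(2)J^2\|f_\square\|^2\le\bigl(1+O(X^{-1/7})\bigr)\sum_{y\in\square}|c(y)|^2 .
\]
We insert this in \eqref{Vbound} and recall that $D=2\|c\|^2$ and $\int w\le Q+Q_0$. The result is $|V|\le QD+O(X^2L^{-A})$. By \eqref{sandwich} this proves \eqref{T2a}, and with it Theorem 2.

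\section{Two examples and the proof of Theorem 3}

Both examples have the shape $c(z)=a(z)f(z/N)$ on primitive $z$. Here $a$ is periodic modulo $4$, and $f$ is a fixed smooth function of compact support in $0<|z|<1$. Such coefficients satisfy \eqref{SW} whenever
\begin{equation}\label{meanzero}
\int f(z)(\ov z/|z|)^k|z|^{it}dz=0 .
\end{equation}
To see this, detect primitivity by M\"obius inversion. For each $g\le N$, the conditions $g\mid z$ and $z\equiv z_0\pmod\ell$ leave at most $16$ classes modulo $[4,g,\ell]$. By comparison with the integral \eqref{meanzero}, the sum over each class is $O((1+|k|+|t|)N/g)$. The whole sum is therefore $O((1+|k|+|t|)NL)$.

\smallskip

For part (i), fix a smooth $0\le w\le1$ of compact support in $(0,1)$ with $\int w\ge1-\eps$, and form the operators $\MM_\ell$ with this $w$. Choose $\delta>0$ such that $|m_\ell(t)-m_\ell(0)|\le\eps$ for $|t|\le\delta$ and $\ell=1,2$.

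Let $f_0\ne0$ in $L^2(\CC)$ be $\ov z/z$ times a radial function, with $f_0^\sharp$ supported on $0<t<\delta$. Then $\FF f_0$ has the same angular factor. Since $\FF U_\xi=U_{1/\xi}\FF$, the function $(\FF f_0)^\sharp$ is supported on $-\delta<t<0$. Thus $f=f_0-\FF f_0$ is not zero, and $\FF f=-f$. By Lemma \ref{spectral},
\begin{equation}\label{extremal}
\operatorname{Re}\langle\MM_\ell\FF f,f\rangle>2\zeta(2)(1-2\eps)\|f\|^2,\qquad\ell=1,2 .
\end{equation}
The operators are bounded. So, by approximation, \eqref{extremal} also holds for some $f$ which is $\ov z/z$ times a smooth radial function of compact support in $\CC\setminus\{0\}$. We normalize this $f$ so that $|f|\le1$, and choose $\eta>0$ so that its support lies in $|z|^2<1/\eta$.

Let $\chi$ be the characteristic function of the odd numbers, regarded as a function on $\PP$. It is defined modulo $2$, so $\chi=\Pi_1\chi+\Pi_2\chi$. Put
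\[
Q=\eta X,\qquad c(z)=\chi([z])f(z/\sqrt Q)\quad\text{for primitive }z .
\]
The condition \eqref{meanzero} holds for all $k\ge0$, so $c$ satisfies $\SW(\{0,2,4,\dots\})$. We use \eqref{switch} and \eqref{Vell} with the weight $w(q/Q)$; now $d$ and $\ell$ stay bounded as $X\to\infty$. By \eqref{equi},
\[
\frac DQ\longrightarrow\frac2{\zeta(2)}\|\chi\|^2\|f\|^2,\qquad
\frac V{Q^2}\longrightarrow\frac1{\zeta(2)^2}\sum_{\ell=1,2}\|\Pi_\ell\chi\|^2\iint f(z_1)\ov f(z_2)w_\ell(\Delta)\,dz_1dz_2 .
\]
The constants $\kappa_\ell$ play no role here, because $\int f=0$. Hence Lemma \ref{spectral} and \eqref{extremal} show that $V\ge(1-2\eps)QD$ for large $X$. By \eqref{pos},
\[
S(Q,X)\ge D\sum_qw(q/Q)+V\ge(2-4\eps)QD .
\]
Since $\eps$ is arbitrary, this proves (i).

\smallskip

For part (ii), let $\chi_4$ be the non-principal character modulo $4$. Fix a smooth $w\ne0$ of compact support in $(\frac12,1)$. For $q>X/2$ the only non-zero multiples of $q$ which $\Delta$ can take are $\pm q$. Therefore
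\begin{equation}\label{twist}
\sum_q\chi_4(q)w\Bigl(\frac qX\Bigr)(S_q-D)=\sumsum_{z_1,\ z_2}c(z_1)\ov c(z_2)\,\chi_4(\Delta)\,\operatorname{sgn}(\Delta)\,w\Bigl(\frac{|\Delta|}X\Bigr).
\end{equation}
Consider the kernel $\chi_4(\Delta)$ on the odd classes modulo $4$, and the kernel $\operatorname{sgn}(\Delta)w(|\Delta|)$ on the unit disc. Neither vanishes identically, and each changes sign with $z_1$ and with $z_2$. By polarization there are complex functions $a$ and $f$ as above, bounded by $1$ and with $a$ supported on odd classes, such that $a(-z)=-a(z)$, $f(-z)=-f(z)$ and
\[
\sumsum_{z_1,z_2\ (4)}a(z_1)\ov a(z_2)\chi_4(\Delta)\ne0,\qquad
\iint f(z_1)\ov f(z_2)\operatorname{sgn}(\Delta)w(|\Delta|)\,dz_1dz_2\ne0 .
\]
Take $c(z)=a(z)f(z/N)$ on primitive $z$. Then \eqref{meanzero} holds for every even $k$, so $c$ satisfies $\SW(2\Z)$. By \eqref{equi}, the sum \eqref{twist} is asymptotic to a non-zero multiple of $X^2$. This proves (ii) and finishes the proof of Theorem 3.

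\begin{thebibliography}{FoI}

\bibitem[FI1]{FI1} J. Friedlander and H. Iwaniec, The polynomial $X^2+Y^4$ captures its primes, \emph{Ann. of Math.} 148 (1998), 945--1040.

\bibitem[FI2]{FI2} J. Friedlander and H. Iwaniec, Coordinate distribution of Gaussian primes, \emph{J. Eur. Math. Soc.} 24 (2022), 737--772.

\bibitem[FI3]{FI3} J. Friedlander and H. Iwaniec, Sums over vanishing determinants, \emph{Riv. Mat. Univ. Parma} 12 (2021), 49--62.

\bibitem[FoI]{FoI} E. Fouvry and H. Iwaniec, Gaussian primes, \emph{Acta Arith.} 79 (1997), 249--287.

\bibitem[KY]{KY} D. Kelmer and S. Yu, The second moment of the Siegel transform in the space of symplectic lattices, arXiv:1802.09645.

\bibitem[M]{M} J. Merikoski, On Gaussian primes in sparse sets, \emph{Compositio Math.} 161 (2025), 181--243.

\bibitem[Y]{Y} M. P. Young, The large sieve for self-dual Eisenstein series of varying levels, arXiv:2208.03358.

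\end{thebibliography}

\end{document}
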